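\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbK}{\mathbb K}
\newcommand{\calS}{\mathcal S}
\newcommand{\calL}{\mathcal L}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calW}{\mathcal W}
\newcommand{\calO}{\mathcal O}
\newcommand{\bfP}{\mathbf P}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title{The Universal Skein Invariant of Strongly Involutive Links}
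\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collari and Lisca characterized a two-variable polynomial $P^e$ of strongly involutive links by six conditions. We keep only one of them, the HOMFLY--PT relation at a symmetric pair of crossings, and determine all the invariants that satisfy it. For links with $\ell\geq1$ invertible components, the corresponding skein module is free of rank $2^{\ell-1}$ over $\bbZ[a^{\pm1},z^{\pm1}][t_1,t_2,\dots]$. This yields a universal polynomial invariant $\bfP$ which specializes to $P^e$. We deduce that two skein relations and the value on the unknot already characterize $P^e$. We also show that $\bfP$ bounds the number of crossings on the axis, and that it separates arbitrarily large families of strongly invertible knots with the same $P^e$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and motivation}

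Give $\bbR^3$ cylindrical coordinates $(h,r,\theta)$, and let $\tau$ be the involution $\theta\mapsto\theta+\pi$ of $S^3=\bbR^3\cup\{\infty\}$. Its fixed circle is the \emph{axis}. An oriented link $L$ is \emph{strongly involutive} if $\tau$ maps it to itself and reverses its orientation. We consider such links up to equivariant isotopy. A component of $L$ either meets the axis twice, in which case we call it \emph{invertible}, or is exchanged with another component. We write $\ell(L)$ for the number of invertible components. The links with one component are the strongly invertible knots.

Couture \cite{Co08} found an analogue of the Jones polynomial for strongly invertible links. It reappears as the graded Euler characteristic $J^e$ of a page of a spectral sequence of Lobb and Watson \cite{LW21}. Collari and Lisca \cite[Theorem~1.1]{CL26} showed that $J^e$ is a specialization of an invariant $P^e(L)\in R:=\bbZ[a^{\pm1},z^{\pm1}]$. They characterize $P^e$ by the relations
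\begin{align}
a\,P^e(L_-)-a^{-1}P^e(L_+)&=P^e(L_0),\label{eq:on}\\
a^2P^e(L_{--})-a^{-2}P^e(L_{++})&=z\,P^e(L_{00}),\label{eq:off}
\end{align}
together with a relation for clasps, a normalization, a product formula and a mirror formula. In~\eqref{eq:on} one crossing on the axis is switched and smoothed. In~\eqref{eq:off} this is done simultaneously in two disjoint balls exchanged by $\tau$.

Relation~\eqref{eq:off} is the direct counterpart of the HOMFLY--PT relation, which determines the classical polynomial up to a scalar. The other skein relations prescribe one particular behaviour near the axis. It is therefore natural to ask for \emph{all} invariants satisfying~\eqref{eq:off}, and whether any of them is stronger than $P^e$. We answer both questions, for all strongly involutive links and over the ring $R$ itself.

The closest earlier computations are those of the skein module of the solid torus, by Turaev \cite{Tu90} and Hoste--Kidwell \cite{HK90}, and of the skein module of knotoids, by Turaev \cite{Tu12}. Knotoids correspond to strongly invertible knots \cite{BBHL}, and these results are the models for our cases $\ell=0$ and $\ell=1$. They concern a different relation, because the orientation that $L$ induces on $L/\tau$ is reversed by a turn around the axis. Skein theories with such a twist have been developed by Salmasian, Savage and Shen \cite{SSS25,SSS26} and by Chen, Jordan and Romaidis \cite{CJR26}. The main difficulty here comes from the strands that meet the axis. The invertible components pair up the $2\ell$ fixed points in one of $(2\ell-1)!!$ ways. Crossing changes off the axis preserve this pairing, yet links with different pairings satisfy many linear relations, all of which have to be found.

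\subsection*{Main results}

We first describe some model links. For $j\in\bbZ$, let $t_j$ be the oriented boundary of a thin $\tau$-invariant annulus whose core is the axis, twisted so that the two components have linking number $j$. For $\ell\geq0$ and a subset $\lambda\subseteq\{1,\dots,\ell-1\}$, let $T_\lambda$ consist of $\ell$ round circles, numbered $k=0,\dots,\ell-1$, with any fixed orientations. The $k$-th circle lies in the plane $\theta\equiv k\pi/\ell\pmod\pi$, and it has as a diameter the segment of the axis
\[
\Bigl[-(k+1),\tfrac1{k+1}\Bigr]\ \text{ if }k\in\lambda,\qquad
\Bigl[-\tfrac1{k+1},\tfrac1{k+1}\Bigr]\ \text{ if }k\notin\lambda .
\]
So it links either all of the earlier circles or none of them. For $\ell=0$ we get the empty link, and for $\ell=1$ the unknot $U$. A product of links will mean their split union, formed by placing them side by side along the axis.

Put $\delta=(a^2-a^{-2})/z$ and $R[t]=R[t_1,t_2,\dots]$. Let $\calS_\ell$ be the $R$-module generated by the strongly involutive links with $\ell(L)=\ell$, subject to
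\begin{equation}\label{eq:skein}
a^2L_{--}-a^{-2}L_{++}=z\,L_{00},\qquad t_0L=\delta L .
\end{equation}
The second relation follows from the first, applied to a curl, unless $L$ is empty. Its only purpose is to normalize the empty link.

\begin{thm}\label{t:main}
For every $\ell\geq0$, the links
\begin{equation}\label{eq:basis}
t_{j_1}\cdots t_{j_s}T_\lambda,\qquad s\geq0,\quad 1\leq j_1\leq\dots\leq j_s,\quad \lambda\subseteq\{1,\dots,\ell-1\},
\end{equation}
form an $R$-basis of $\calS_\ell$. Thus there is a unique invariant
\[
\bfP(L)\in\bigoplus_{\lambda\subseteq\{1,\dots,\ell(L)-1\}}R[t]\,T_\lambda
\]
which satisfies~\eqref{eq:skein} and sends each link~\eqref{eq:basis} to the monomial with the same name. Every invariant satisfying~\eqref{eq:skein} is an $R$-linear function of $\bfP$. In particular, $P^e(L)$ is obtained from $\bfP(L)$ by the substitution
\begin{equation}\label{eq:spec}
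t_j\longmapsto 1+a^{2j}(\delta-1),\qquad T_\lambda\longmapsto P^e(T_\lambda),
\end{equation}
where $P^e(\emptyset)=(a-a^{-1})^{-1}$.
\end{thm}

For a knot $K$ we drop the factor $U$ and regard $\bfP(K)$ as an element of $R[t]$. The next result shows that, for arbitrary links too, $\bfP$ can be regarded as a single multiplicative polynomial.

\begin{thm}\label{t:algebra}
Split union makes $\calS=\bigoplus_\ell\calS_\ell$ a commutative integral domain. There are elements $G_k\in\bbQ\otimes\calS_{k+1}$, for $k$ odd, such that
\[
\bbQ\otimes\calS[U^{-1}]=\bbQ[a^{\pm1},z^{\pm1},U^{\pm1}][t_1,t_2,\dots][G_1,G_3,G_5,\dots],
\]
with all the listed generators algebraically independent. Moreover, $\bfP$ is unchanged by the half-turn $\jmath(h,r,\theta)=(-h,r,-\theta)$, which reverses the axis.
\end{thm}

The uniqueness statement of \cite{CL26} can also be sharpened: the clasp relation, the product formula and the mirror formula are not needed.

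\begin{thm}\label{t:unique}
The polynomial $P^e$ is the only $R$-valued invariant of nonempty strongly involutive links which satisfies~\eqref{eq:on} and~\eqref{eq:off} and takes the value $1$ on $U$.
\end{thm}

Finally, the new variables carry geometric information that $P^e$ loses. Set $\deg t_j=j$. For a strongly invertible knot $K$, let $n^{\rm on}(K)$ be the least number of crossings on the axis in a transvergent diagram of $K$, that is, a diagram in a plane containing the axis.

\begin{thm}\label{t:comparison}
Every strongly invertible knot satisfies $n^{\rm on}(K)\geq2\deg\bfP(K)$. There are arbitrarily large finite families of strongly invertible knots which have the same $P^e$, have pairwise different values of $\deg\bfP$, and all attain this bound.
\end{thm}

\subsection*{Structure of the paper}

Section~\ref{s:shadows} reduces every link to links indexed by chord diagrams. Section~\ref{s:chords} finds relations among these, and identifies the resulting quotient with the cohomology of a Lagrangian Grassmannian. The proof of this identification is in Appendix~\ref{app:proof}. Section~\ref{s:eval} constructs invariants by means of a state sum. In Section~\ref{s:P} we use them to exclude further relations, and prove Theorems~\ref{t:main}--\ref{t:unique}. Theorem~\ref{t:comparison} is proved in Section~\ref{s:comparison}, and Appendix~\ref{app:table} lists some values of $\bfP$.

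\section{The Shadow Calculus}\label{s:shadows}

In this section we find generators for the skein module. Until Section~\ref{s:P} we work with \emph{long links}, that is, strongly involutive links in $\bbR^3$ up to equivariant isotopy in $\bbR^3$. Let $\calL=\bigoplus_\ell\calL_\ell$ be their span modulo~\eqref{eq:skein}. It is an associative algebra under split union. We use the same relations for equivariant tangles.

Let $H$ be the half-plane with coordinates $(h,r)$, drawn with the axis horizontal. The \emph{shadow} of $L$ is the projection of $L/\tau$ to $H$; compare the arrow diagrams of \cite{DM09}. Generically it consists of immersed closed curves and of $\ell(L)$ immersed arcs ending on the axis, with transverse double points.

Choose a direction on each curve. Exactly one of its two lifts to $L$ is then directed by the orientation of $L$. The coordinate $\theta\in\bbR/2\pi\bbZ$ of this lift is the \emph{angle function} of the curve. Reversing the direction adds $\pi$ to it. Conversely, directed curves with angle functions define a long link, provided that the two angles at each double point are distinct modulo $\pi$. For example, $t_j$ is given by a clockwise circle along which the angle increases by $2\pi j$. Adding a constant to the angle is an isotopy, so the two orientations of $t_j$ are equivalent.

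The \emph{sign} of a double point with tangent vectors $u,u'$ and angles $\theta,\theta'$ is the sign of $\det(u,u')\sin(\theta-\theta')$. It depends neither on the order of the branches nor on their directions. For a link with a given shadow, let $w$ be the sum of the signs, and set $[L]=a^{-2w}L$.

A generic homotopy of the angle functions is an isotopy, except at finitely many moments when $\theta-\theta'$ passes through $\pi\bbZ$ at one double point. At such a moment the sign changes, and~\eqref{eq:skein} reads
\begin{equation}\label{eq:wall}
[L_{--}]-[L_{++}]=z\,[L_{00}].
\end{equation}
To obtain the shadow of $L_{00}$, direct the two branches so that their angles agree modulo $2\pi$, and smooth the double point according to these directions.

The first lemma is the descending diagram argument of \cite{Tu90,HK90,Tu12}.

\begin{lem}\label{l:twoends}
Let $\Delta$ be a disc in the interior of $H$, and consider a tangle over $\Delta$ whose shadow has two ends. Modulo~\eqref{eq:skein}, it is an $R$-linear combination of tangles which consist of a strand with embedded shadow and of copies of $t_1,t_2,\dots$ over small disjoint discs. These discs can all be taken on a prescribed side of the strand. The same holds, without the strand, when there are no ends. In particular, $\calL_0$ is a quotient of $R[t]$.
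\end{lem}

\begin{proof}
Identify $\Delta$ with a coordinate rectangle, so that the ends lie on the two sides where $r$ is constant, at different heights $h$. Project the quotient tangle along $h$ to the annulus with coordinates $(r,\theta\bmod\pi)$. By~\eqref{eq:skein} and induction on the number of crossings of this diagram, we may switch crossings freely.

Stack the components in disjoint ranges of $h$, with the closed ones all above the arc or all below it. Make the arc descend from its higher end. Make each closed component descend from a point where $r$ is largest, and return to that point by a vertical segment. The shadows of the components are now embedded and lie in disjoint strips, so each closed component is some $t_j$. Descending in the opposite direction replaces $j$ by $-j$, so we can arrange that $j\geq0$. Copies of $t_0$ are removed by~\eqref{eq:skein}. Finally, $\calL_0$ is commutative because disjoint discs can be moved around each other in $H$.
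\end{proof}

\begin{lem}\label{l:central}
A copy of $t_j$ lying next to the axis can be moved past a fixed point of a link without changing the class in $\calL$. Hence $\calL$ is an $R[t]$-algebra.
\end{lem}

\begin{proof}
We work with tangles over a half-disc centred at $h=0$. Let $I$ be the vertical segment $h=0$ with angle $0$. The half-turn $\jmath$ acts $R$-linearly on the skein module of tangles with the same outer ends as $I$. It fixes $I$, and it exchanges the tangles $t_jI$ and $It_j$, in which $t_j$ lies to the left and to the right of $I$. We show that $\jmath$ fixes $It_j$, by induction on $|j|$. The case $j=0$ is clear.

First consider a strand with one curl, along which the total change of angle is less than $2\pi|j|$ in absolute value. Deform this change to a small nonzero value, after which the curl can be removed by an isotopy. On the way we pass through values $k\pi$ with $0<|k|<2|j|$. The smoothing is $I$ when $k$ is odd, and is $I$ with $t_{\pm k/2}$ on one side when $k$ is even. Here we use that an embedded arc ending on the axis can be untwisted. By~\eqref{eq:wall} and induction, $\jmath$ fixes every such curl.

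Now let $M$ consist of $I$ and of a round circle centred on $I$, with angle $\pi/2+j\varphi$, where $\varphi$ is the clockwise parameter that vanishes at the top. The half-turn exchanges the two lifts of this circle and respects their orientations, so $\jmath M=M$. Change the angle $\theta_0$ of $I$ at the lower double point from $0$ to $j\pi$, keeping it equal to $0$ at the upper one. At the end, the angle difference along one of the two bigons can be taken constant. That bigon is then removed by an isotopy, which leaves $t_jI$ or $It_j$. Each smoothing met on the way is a strand with one curl, along which the angle changes by $\pm(j\pi\pm\theta_0)$, where $|\theta_0|<|j|\pi$. So $t_jI$ or $It_j$ is a combination of elements fixed by $\jmath$, and $t_jI=It_j$.
\end{proof}

A \emph{chord diagram} $D$ is a perfect matching of $\{1,\dots,2\ell\}$. We write $\cro(D)$ for its number of crossing pairs of chords. The arcs of a shadow define a chord diagram $D$. We call the shadow \emph{reduced} if it has no closed curves and exactly $\cro(D)$ double points.

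For each $D$, fix a link $L_D$ whose shadow consists of semicircles and has chord diagram $D$. For the chord diagram $D_\lambda$ of $T_\lambda$ we take $T_\lambda$, slightly perturbed if necessary. Let $\calF^d=\calF^d\calL_\ell$ be the $R[t]$-span of the $L_D$ with $\cro(D)\leq d$, and let $\calF^{-1}=0$.

\begin{lem}\label{l:filtration}
Suppose that $L$ has a shadow with $d$ double points and chord diagram $D$. Then $L\in\calF^d$. If $d>\cro(D)$, then $L\in\calF^{d-1}$. If the shadow is reduced, then $[L]\equiv[L_D]\pmod{\calF^{d-1}}$.
\end{lem}

\begin{proof}
We use a classical fact due to Steinitz and Ringel; see \cite[Lemmas~1.4 and~1.6]{HS94} or \cite[Sections~2 and~3]{CdM20}. Any generic system of arcs and closed curves in a disc can be changed into a given generic system of geodesic arcs with the same chord diagram, using isotopies and the following moves: flipping an empty triangle, removing an empty monogon or bigon, and deleting an embedded circle which bounds an empty disc.

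We argue by induction on $d$, and then on the number of moves required. By~\eqref{eq:wall} and induction, a homotopy of the angle functions preserves $[L]$ modulo $\calF^{d-1}$. Any two angle functions on an arc are homotopic, so this settles the case in which no move is required.

Suppose that the first move involves a triangle, a bigon or a monogon. After a homotopy, the angle functions of the branches involved are strictly monotone, with values in disjoint small intervals near $0$. The move is then realized by an isotopy. A triangle move preserves $w$, and hence $[L]$. The other two moves lower the number of double points, so in those cases $L\in\calF^{d-1}$.

Suppose that the first move deletes a circle. Carry the circle to the axis, applying Lemma~\ref{l:twoends} each time an edge of the shadow has to be crossed. By Lemma~\ref{l:central}, this expresses $L$ as an $R[t]$-linear combination of links whose shadow is the given one without the circle. The inductive hypothesis applies to these links.
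\end{proof}

\section{The Relations Between Chord Diagrams}\label{s:chords}

In this section we bound the associated graded module $\gr\calL_\ell=\bigoplus_d\calF^d/\calF^{d-1}$ from above.

Let $e,f$ be crossing chords of $D$. Let $D^+_{e,f}$ be obtained by deleting them and joining each end of $e$ to the end of $f$ which follows it in the cyclic order. Define $D^-_{e,f}$ in the same way, using the preceding end. Either symbol is read as $0$ if the diagram has fewer than $\cro(D)-1$ crossings.

\begin{defn}
The abelian group $F_\ell=\bigoplus_dF^d_\ell$, graded by the number of crossings, is generated by the diagrams with $\ell$ chords, subject to
\begin{equation}\label{eq:chordrel}
\sum_{f\text{ crossing }e}\bigl(D^-_{e,f}-D^+_{e,f}\bigr)=0\qquad\text{for all $D$ and all chords $e$ of $D$.}
\end{equation}
\end{defn}

Juxtaposition makes $\bigoplus_\ell F_\ell$ a ring. We write $o\in F_1$ for the diagram with one chord.

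\begin{prop}\label{p:psi}
The assignment $D\mapsto[L_D]$ defines surjections $\psi\colon R[t]\otimes F_\ell\to\gr\calL_\ell$, which are compatible with products.
\end{prop}

\begin{proof}
In view of Lemma~\ref{l:filtration}, we only have to check~\eqref{eq:chordrel}. In $L_D$, add to the angle function of the arc $e$ a constant which increases from $0$ to $2\pi$. This homotopy returns to $L_D$. At the double point of $e$ and $f$ the sign changes twice, and the two smoothings use opposite directions on $f$.

Let $u,u'$ be the directions of $e,f$ used at one of these moments. The new sign is that of $\det(u,u')$. If it is positive, the smoothing joins each end of $e$ to the preceding end of $f$. If it is negative, the smoothing joins it to the following end. Now sum~\eqref{eq:wall} along the homotopy and divide by $z$. Each smoothed shadow has $\cro(D)-1$ double points and no closed curve. By Lemma~\ref{l:filtration}, the resulting relation is~\eqref{eq:chordrel} modulo $\calF^{\cro(D)-2}$.
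\end{proof}

\medskip
\noindent\textbf{The structure of $F_\ell$.}
For $\ell\geq1$, let
\[
A_\ell=\bbZ[c_1,\dots,c_{\ell-1}]\big/\bigl(c(\zeta)c(-\zeta)=1\bigr),\qquad c(\zeta)=1+c_1\zeta+c_2\zeta^2+\cdots,\qquad\deg c_i=i .
\]
By Borel \cite{Bo53}, this is the integral cohomology ring of the Lagrangian Grassmannian $Sp(\ell-1)/U(\ell-1)$, with degrees halved. It is a free abelian group with Poincar\'e polynomial $\prod_{i=1}^{\ell-1}(1+s^i)$. Multiplication into the top degree $\binom\ell2$ is a perfect pairing.

\begin{lem}\label{l:LG}
There is an isomorphism $F_\ell\cong A_\ell$, under which $D$ has degree $\binom\ell2-\cro(D)$, with the following properties.
\begin{enumerate}
\item[(i)] All crossingless diagrams give the same generator of the top degree.
\item[(ii)] Rotating or reflecting a diagram does not change its class.
\item[(iii)] For a juxtaposition $DD'$ we have $c(\zeta)\cdot(DD')=(c(\zeta)\cdot D)(c(\zeta)\cdot D')$, where the dot denotes multiplication in the rings $A_\ell$.
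\item[(iv)] If $\ell\geq2$ and the chord $e$ crosses all the other chords of $D$, then the quotient map $\varpi\colon A_\ell\to A_\ell/(c_{\ell-1})=A_{\ell-1}$ sends $D$ to $D\setminus e$.
\end{enumerate}
\end{lem}

The proof is purely algebraic and is given in Appendix~\ref{app:proof}.

\begin{rem}
Relation~\eqref{eq:chordrel} has the form of the rule for sliding a dot along a strand in the nil-Brauer category \cite{BWW24}. Lemma~\ref{l:LG} was suggested by the theory of electrical networks. Their compactified space is stratified by chord diagrams \cite{La18} and lies in a Lagrangian Grassmannian \cite{CGS21,BGKT21}. Our proof does not use these results.
\end{rem}

\begin{prop}\label{p:F}
Let $\ell\geq1$.
\begin{enumerate}
\item[(a)] The diagrams $D_\lambda$, for $\lambda\subseteq\{1,\dots,\ell-1\}$, form a $\bbZ$-basis of $F_\ell$.
\item[(b)] The map $F_\ell\to F_{\ell+1}$, $x\mapsto xo$, is injective.
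\item[(c)] There are elements $g_k\in\bbQ\otimes F^k_{k+1}$, for $k$ odd, with the following property. If $\ell\geq2d$, the products $g_{\mu_1}\cdots g_{\mu_s}o^{\ell-d-s}$, where $\mu$ runs over the partitions of $d$ into odd parts, form a basis of $\bbQ\otimes F^d_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\int\colon F_\ell\to\bbZ$ send the crossingless diagrams to $1$ and the others to $0$. In $\bbQ\otimes A_\ell$ we can write $\log c(\zeta)=\sum_{k\text{ odd}}\xi_k\zeta^k$, and the $\xi_k$ generate this algebra. With indeterminates $p_k$ of degree $k$, put
\[
\Phi(x)=\int\exp\Bigl(\sum_{k\text{ odd}}\xi_kp_k\Bigr)\cdot x\ \in\ \bbQ[p_1,p_3,\dots].
\]
Since the pairing is perfect, $\Phi$ is injective on each $\bbQ\otimes F_\ell$. By Lemma~\ref{l:LG}(iii), the $\xi_k$ act as derivations for juxtaposition, so $\Phi$ is multiplicative. As $\Phi(o)=1$, this proves~(b).

The map $\Phi$ sends $F^d_\ell$ to polynomials of degree $d$. For $\ell>d$, the rank of $F_\ell^d$ is the number of partitions of $d$ into distinct parts, which equals the number of partitions into odd parts. So $\Phi$ maps $\bbQ\otimes F^d_\ell$ onto the polynomials of degree $d$ when $\ell>d$. Defining $g_k$ by $\Phi(g_k)=p_k$ gives~(c).

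We prove (a) by induction, the case $\ell=1$ being clear. Let $\iota\colon F_{\ell-1}\to F_\ell$ be the map $x\mapsto xo$. By Lemma~\ref{l:LG}(iii) we have $\int y\cdot\iota(x)=\int\varpi(y)\cdot x$. Thus $\iota$ is the transpose of the surjection $\varpi$, and its image is $(\ker\varpi)^\perp$. Now $\ker\varpi=(c_{\ell-1})$ is a direct summand of half the rank of $A_\ell$, and it is isotropic because $c_{\ell-1}^2=0$. Hence $(\ker\varpi)^\perp=\ker\varpi$, and
\[
0\longrightarrow F_{\ell-1}\overset{\iota}{\longrightarrow}F_\ell\overset{\varpi}{\longrightarrow}F_{\ell-1}\longrightarrow0
\]
is exact. If $\ell-1\notin\lambda$, the last chord added to $D_\lambda$ joins adjacent points. By Lemma~\ref{l:LG}(ii), these $D_\lambda$ are the images under $\iota$ of the basis of $F_{\ell-1}$. If $\ell-1\in\lambda$, the last chord crosses all the others. By Lemma~\ref{l:LG}(iv), $\varpi$ maps these $D_\lambda$ bijectively to the basis of $F_{\ell-1}$.
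\end{proof}

\section{The Evaluations \texorpdfstring{$\phi_N$}{phiN}}\label{s:eval}

In this section we construct enough homomorphisms from $\calL$ to fields to show that $\psi$ is injective. Fix $N=2n+1$, and make $\bbK=\bbQ(q,y_1,\dots,y_n)$ an $R$-algebra by $a=q^N$ and $z=q^2-q^{-2}$. Put $v=q^{-2}$, $y_0=1$ and $y_{-i}=y_i^{-1}$.

\medskip
\noindent\textbf{Links disjoint from the axis.}
Project such a link $L$ along $h$ to the flat cylinder with coordinates $(r,\theta)$. A \emph{state} consists of a $\tau$-invariant set of crossings, which are smoothed according to the orientation, and of a colouring of the resulting closed curves by $\{-n,\dots,n\}$ such that $\tau$ changes the sign of each colour. No curve is preserved by $\tau$, since $\tau$ acts freely and reverses orientations. We assign weights as follows.
\begin{itemize}
\item An unsmoothed crossing of sign $\ep$ has weight $v^\ep$ if its two colours agree, and $1$ otherwise.
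\item A smoothed crossing of sign $\ep$ has weight $\ep(v-v^{-1})$ if the colour at the incoming end of the former overpass is larger than the colour at its outgoing end, and $0$ otherwise.
\item A curve of colour $i$, with rotation number $\rho$ and winding $k$ times around the cylinder, has weight $v^{2i\rho}y_i^k$.
\end{itemize}
These weights are $\tau$-invariant. The weight of a state is their product over the $\tau$-orbits of crossings and curves. Let $\chi(L)$ be the sum of the weights of all states, multiplied by $v^{-N\bar w}$, where $\bar w$ is half the writhe of the diagram.

\begin{lem}\label{l:chi}
The state sum defines a homomorphism of $R$-algebras $\chi\colon\calL_0\to\bbK$. Moreover,
\begin{equation}\label{eq:expsum}
\chi(t_j)=\sum_{i=-n}^n\alpha_i\eta_i^{\,j}\qquad\text{for all }j\in\bbZ,
\end{equation}
where $\eta_0=1$, and where $\alpha_i,\eta_i\in\bbK$ are regular at $q=1$, with values $1$ and $y_i$ there.
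\end{lem}

\begin{proof}
Apart from the factors $y_i^k$, these are the weights of the $\mathfrak{sl}_N$ vertex model \cite{Tu88}. For a tangle diagram in a disc, with prescribed boundary colours and with arcs weighted by their fractional rotation, the state sum of that model has the following properties. It is invariant under the second and third Reidemeister moves. A curl of sign $\ep$ multiplies it by $v^{\ep N}$. Its values on a positive and a negative crossing differ by $v-v^{-1}$ times its value on the smoothing.

An equivariant isotopy of $L$ is a sequence of Reidemeister moves in symmetric pairs of disjoint discs. The part of the factors $y_i^k$ coming from one disc depends only on the boundary colours. Hence $\chi$ is an invariant and satisfies the first relation in~\eqref{eq:skein}. It is multiplicative, since the factors of a product can be placed in disjoint ranges of $r$. Also $\chi(t_0)=\sum_iv^{2i}=\delta$.

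To prove~\eqref{eq:expsum}, take a coordinate rectangle as the shadow of $t_j$, and put all the winding on the side where $h$ is smallest. The diagram on the cylinder then consists of a cup, $j$ copies of an annular tangle $Z$, and a cap. The tangle $Z$ consists of a radial overpass, an oppositely oriented spiral making one full turn, and their images under $\tau$. Its two orbits of crossings are represented by the two crossings on the overpass, which have opposite signs. So $\bar w=0$. For $j<0$ we use the opposite spiral, which is inverse to $Z$ up to second Reidemeister moves.

Suppose that the overpass and the spiral have colours $i$ and $i'$ on a circle $r=\mathrm{const}$. The formal sum of the colours crossing this circle outwards, minus those crossing it inwards, is $\pm([i]-[-i]-[i']+[-i'])$. In any state it is independent of $r$, and it vanishes exactly when $i=i'$. Hence the colourings with $i=i'$ index an invertible $N\times N$ block $M$ of the state sum matrix of $Z$, and $\chi(t_j)$ is a fixed linear function of $M^j$. The entries of $M$ may involve fractional powers of the variables.

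Every smoothing of nonzero weight lowers the colour along the overpass. So $M$ is triangular, and its diagonal entries come from the states without smoothings. For $i=0$ the weights of the two crossings cancel, and the entry is $\eta_0=1$. For $i\neq0$ exactly one of the two crossings has equal colours. The entry is then $\eta_i=v^{\pm1}y_i$, after replacing every $i$ by $-i$ if necessary. These entries are distinct, which gives~\eqref{eq:expsum}.

At $q=1$ only the states without smoothings survive, and $\chi(t_j)$ becomes $\sum_iy_i^j$. Solving the Vandermonde system~\eqref{eq:expsum} for $0\leq j<N$ shows that $\alpha_i$ lies in $\bbK$ and has value $1$ at $q=1$.
\end{proof}

\medskip
\noindent\textbf{Links meeting the axis.}
We extend $\chi$ by projecting to the eigenvalue $\eta_0=1$. Spectral projections of this kind are familiar from the theory of affine Brauer algebras \cite{Na96}.

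Let $L$ be a long link with fixed points $h_1<\dots<h_{2\ell}$. Replace each point of the axis by its circle of normal directions, so that $L$ becomes a tangle in $H\times S^1$, and attach a collar below $H$. In the collar, join $h_{2k-1}$ to $h_{2k}$ by an arc directed to the right, with an angle function that matches the given ones at both ends. The homotopy classes of such functions are numbered, up to a choice of origin, by an integer $j_k$. We let the change of angle decrease by $2\pi$ when $j_k$ increases by $1$. This gives links $L(j_1,\dots,j_\ell)$ disjoint from the axis.

\begin{prop}\label{p:phi}
The function $\chi(L(j_1,\dots,j_\ell))$ is a linear combination of the functions $\eta_{i_1}^{j_1}\cdots\eta_{i_\ell}^{j_\ell}$. Let $\phi_N(L)$ be the coefficient of the constant function. Then $\phi_N\colon\calL\to\bbK$ is a homomorphism of $R$-algebras which extends $\chi$.
\end{prop}

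\begin{proof}
Fix all the integers except $j_k$. The complement of the $k$-th new arc is a tangle with two ends over a disc. Apply Lemma~\ref{l:twoends} to it, placing the small circles outside the resulting closed curve. This writes $L(j_1,\dots,j_\ell)$ as a finite sum $\sum_m\gamma_mt_{j_k+m}$, with $\gamma_m\in R[t]$ independent of $j_k$. By~\eqref{eq:expsum}, our function is a combination of the $\eta_i^{j_k}$ in each variable separately. The first claim follows.

A change of origin translates $(j_1,\dots,j_\ell)$. So does an equivariant isotopy of $L$, since it extends continuously over the new arcs. A translation does not affect the coefficient of the constant function, so $\phi_N$ is an invariant. It inherits~\eqref{eq:skein} and multiplicativity from $\chi$.
\end{proof}

\begin{lem}\label{l:wheels}
For each $k\geq1$ there is an element $W_k\in\calF^k\calL_{2k}$ such that, for all $N$,
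\[
\phi_N(W_k)=\sum_{i\neq0}\alpha_i(\eta_i-1)^{-k}.
\]
Moreover, $\phi_N(U)=1$.
\end{lem}

\begin{proof}
A \emph{box} is a tangle over a rectangle standing on the axis, whose shadow has one end on the left side, one end on the right side, and possibly ends on the axis. The two side ends are directed to the right and have angle $0$. Modulo~\eqref{eq:skein}, boxes form an algebra under juxtaposition. Let $\tr B\in\calL$ be obtained by joining the side ends of $B$ above the rectangle, with angle $0$. We use four boxes.
\begin{itemize}
\item $Y$ is a horizontal strand along which the angle decreases by $2\pi$. Thus $\tr Y^j=t_j$.
\item $U$ is a horizontal strand of angle $0$ passing above the unknot.
\item $E$ has two disjoint arcs, each joining a side end to the axis. Note that $YE=E$.
\item $C$ has two arcs, each joining a side end to the axis, which cross once.
\end{itemize}
Rotate the arc of $C$ that contains the left end through one full turn, keeping that end fixed. This homotopy leads from $C$ to $YC$. As in the proof of Proposition~\ref{p:psi}, the two smoothings occur with opposite signs. They are $E$ and $Y^mU$ for some integer $m$. So $(Y-1)C=\pm a^{\pm2}z(Y^mU-E)$ by~\eqref{eq:wall}. Multiplying $Y^{-m}C$ by a unit of $R$, we get an element $C'$ with
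\begin{equation}\label{eq:clasp}
(Y-1)C'=U-E .
\end{equation}

Let $b(Y)=\sum_jb_jY^j$ be a polynomial with $b(1)=1$ and $b(\eta_i)=0$ for $i\neq0$. Then
\[
\phi_N(L)=\sum b_{j_1}\cdots b_{j_\ell}\,\chi(L(j_1,\dots,j_\ell)).
\]
Given a box $B$, form the same linear combination of boxes without fixed points. Reduce it by Lemma~\ref{l:twoends}, with the small circles below the strand, and apply $\chi$ to the circles. The result is a Laurent polynomial $f_B(Y)$. By~\eqref{eq:expsum},
\[
\phi_N\bigl(\tr(B_1\cdots B_s)\bigr)=\sum_i\alpha_i\,f_{B_1}(\eta_i)\cdots f_{B_s}(\eta_i).
\]
The $\alpha_i$ are nonzero and the $\eta_i$ are distinct. Hence the values $e_i(B):=f_B(\eta_i)$ are determined linearly by the elements $\phi_N(\tr(BY^j))$, $j\in\bbZ$, and each $e_i$ is a homomorphism from the algebra of boxes to $\bbK$.

We have $e_i(Y)=\eta_i$, $e_i(U)=\phi_N(U)$ and $e_i(E)=b(\eta_i)$. Applying $e_0$ to~\eqref{eq:clasp} gives $\phi_N(U)=1$. Applying $e_i$ with $i\neq0$ then gives $e_i(C')=(\eta_i-1)^{-1}$. Therefore $W_k=\tr\bigl(((U-E)C')^k\bigr)$ has the stated value. It is a combination of links with $4k$ fixed points and $k$ double points, so it lies in $\calF^k\calL_{2k}$ by Lemma~\ref{l:filtration}.
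\end{proof}

\begin{lem}\label{l:indep}
If $n\geq m+s$, the images under $\phi_N$ of $t_1,\dots,t_s,W_2,W_4,\dots,W_{2m}$ are algebraically independent over $\bbQ(q)$.
\end{lem}

\begin{proof}
These elements are regular at $q=1$, so it suffices to show that their values there are algebraically independent over $\bbQ$. Up to additive constants, the values are $\sum_{i=1}^nf(y_i)$, where $f$ runs over the functions
\[
y^j+y^{-j}\quad(1\leq j\leq s),\qquad\frac{1+y^{2k}}{(y-1)^{2k}}\quad(1\leq k\leq m).
\]
The orders of the poles at $0$ and $1$ show that the derivatives of these functions are linearly independent. So the Jacobian matrix $(f'(y_i))$ has rank $m+s$.
\end{proof}

\section{The Invariant \texorpdfstring{$\bfP$}{P}}\label{s:P}

In this section we prove Theorems~\ref{t:main}--\ref{t:unique}.

\medskip
\noindent\textbf{Outline of the proof.}
When $\ell$ is large compared with $d$, a count of transcendence degrees shows that $\psi$ is injective in degree $d$. Adding unknots reduces the general case to this one. We then remove the distinction between $\bbR^3$ and $S^3$.
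\medskip

For $k$ odd, choose a lift $G_k\in\bbQ\otimes\calF^k\calL_{k+1}$ of $\psi(g_k)$. For $\ell\geq2d$ and $\ell\geq1$, Propositions~\ref{p:psi} and~\ref{p:F}(c) show that the elements
\begin{equation}\label{eq:monomials}
G_{\mu_1}\cdots G_{\mu_s}U^{\ell-|\mu|-s},\qquad\mu\text{ a partition into odd parts with }|\mu|\leq d,
\end{equation}
span $\bbQ\otimes\calF^d\calL_\ell$ over $\bbQ\otimes R[t]$.

\begin{lem}\label{l:detect}
A nontrivial linear combination of the elements~\eqref{eq:monomials}, with coefficients in $\bbQ\otimes R[t]$, has nonzero image under $\phi_N$ for all large odd $N$.
\end{lem}

\begin{proof}
Fix $m$, and expand $W_2,W_4,\dots,W_{2m}$ in the elements~\eqref{eq:monomials}. This is possible because $W_k\in\calF^k\calL_{2k}$. The expansions involve only $U$, the $m$ elements $G_1,G_3,\dots,G_{2m-1}$, and $t_1,\dots,t_s$, where $s$ is any sufficiently large integer. They do not depend on $N$.

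Let $n\geq m+s$. Since $\phi_N(U)=1$, Lemma~\ref{l:indep} shows that the $m+s$ elements
\[
\phi_N(t_1),\dots,\phi_N(t_s),\ \phi_N(G_1),\phi_N(G_3),\dots,\phi_N(G_{2m-1})
\]
generate a field of transcendence degree at least $m+s$ over $\bbQ(q)$. So they are algebraically independent. We may take $m$ and $s$ as large as we wish. It remains to note that a nonzero element of $\bbQ\otimes R$ has nonzero image in $\bbQ(q)$ for all large $N$.
\end{proof}

\begin{prop}\label{p:long}
We have $\calL_0=R[t]$. For every $\ell\geq1$ the map $\psi$ is an isomorphism, and the links $T_\lambda$ form an $R[t]$-basis of $\calL_\ell$.
\end{prop}

\begin{proof}
The map $R[t]\to\calL_0$ is surjective by Lemma~\ref{l:twoends}, and injective by Lemma~\ref{l:detect} with $d=0$.

Let $\ell\geq2d$. By Lemma~\ref{l:detect}, the elements~\eqref{eq:monomials} are linearly independent, and those with $|\mu|<d$ span $\bbQ\otimes\calF^{d-1}$. So those with $|\mu|=d$ remain independent modulo $\bbQ\otimes\calF^{d-1}$. Since $F_\ell$ is torsion-free, Proposition~\ref{p:F}(c) shows that $\psi$ is injective on $R[t]\otimes F^d_\ell$.

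For arbitrary $\ell$, let $x\in R[t]\otimes F_\ell^d$ satisfy $\psi(x)=0$. Then $\psi(xo^{2d})=0$, so $xo^{2d}=0$, and $x=0$ by Proposition~\ref{p:F}(b). The filtration of $\calL_\ell$ is finite, and exhaustive by Lemma~\ref{l:filtration}. The last claim therefore follows from Proposition~\ref{p:F}(a).
\end{proof}

\begin{prop}\label{p:closed}
The natural map $\calL_\ell\to\calS_\ell$ is an isomorphism, and $\jmath$ acts on $\calL_\ell$ as the identity.
\end{prop}

\begin{proof}
For $\ell=0$ all isotopies avoid the axis, and $\jmath t_j=t_j$. Let $\ell\geq1$. A long link is the same as a link $L\subset S^3$ together with one of the $2\ell$ intervals into which $L$ cuts the axis, namely the one containing $\infty$. Passing to the next interval defines an automorphism $\varrho$ of $\calL_\ell$. It satisfies $\varrho^{2\ell}=1$, and $\calS_\ell=\calL_\ell/(\varrho-1)\calL_\ell$.

Both $\varrho$ and $\jmath$ are $R[t]$-linear, by Lemma~\ref{l:central}. They act on shadows by a rotation and a reflection of the disc $H\cup\{\infty\}$, and they preserve the signs of double points. By Lemmas~\ref{l:filtration} and~\ref{l:LG}(ii), they preserve the filtration and act trivially on $\gr\calL_\ell$. So they are unipotent automorphisms of finite order. Since $\calL_\ell$ is torsion-free by Proposition~\ref{p:long}, both are the identity.
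\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:unique}]
Propositions~\ref{p:long} and~\ref{p:closed} give the basis~\eqref{eq:basis}. We define $\bfP(L)$ as the expansion of $L$ in this basis. Its uniqueness and universality are then immediate.

Let $\mathcal Q$ be the quotient of the algebra $\bbQ(a,z)\otimes_R\calS$ by the relations $aL_--a^{-1}L_+=L_0$, which span an ideal. Near two consecutive fixed points of a link, the strands can be rotated until they are parallel and equally oriented. So any link meeting the axis occurs as $L_0$, with $L_\pm$ having two fewer fixed points. Hence $\mathcal Q$ is generated by the $t_j$. In $\mathcal Q$ we have
\[
a\,t_{j-1}-a^{-1}t_j=U\quad(j\in\bbZ),\qquad a^2t_{-1}-a^{-2}t_1=z\,t_0 .
\]
The first relation comes from a crossing of the twisted annulus bounded by $t_j$. For the second, take a figure-eight shadow along whose two lobes the angle increases by $\vartheta$ and $2\pi-\vartheta$, and let $\vartheta$ pass through $\pi$. The links on the two sides are $t_{-1}$ and $t_1$, and the smoothing is $t_0$.

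Substituting the cases $j=0,1$ of the first relation into the second gives $(a+a^{-1})U=z\delta$. Thus $U=a-a^{-1}$ in $\mathcal Q$. The first relation becomes $t_j-1=a^2(t_{j-1}-1)$, so $t_j=1+a^{2j}(\delta-1)$. In particular, $\mathcal Q$ is spanned by $U$.

An invariant of nonempty links satisfying~\eqref{eq:on} and~\eqref{eq:off} defines a linear form on $\mathcal Q$, once we give the empty link $\delta^{-1}$ times the value of $t_0$. It is therefore determined by its value on $U$. By \cite[Theorem~1.1]{CL26}, $P^e$ is such an invariant and $P^e(U)=1$. This proves Theorem~\ref{t:unique}, and the values of the $t_j$ in $\mathcal Q$ give~\eqref{eq:spec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:algebra}]
By Proposition~\ref{p:closed}, $\calS=\calL$ is an algebra on which $\jmath$ acts trivially. Right multiplication by $U$ is injective, because it is injective on $\gr\calL$ by Propositions~\ref{p:F}(b) and~\ref{p:long}. After multiplication by a large power of $U$, any element of $\calS_\ell$ is a combination of the elements~\eqref{eq:monomials}. By Lemma~\ref{l:detect}, no nonzero element of $\calS_\ell$ is killed by all the $\phi_N$. The $\phi_N$ kill all commutators, so $\calS$ is commutative.

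The description of $\bbQ\otimes\calS[U^{-1}]$ now follows from the spanning and the independence of the elements~\eqref{eq:monomials}. Since $\calS$ embeds in this ring, it is a domain.
\end{proof}

\section{Comparison with the Collari--Lisca invariant}\label{s:comparison}

In this section we compute $\bfP$ for a two-parameter family of knots and prove Theorem~\ref{t:comparison}.

For $k\geq1$, place the shadows of $U$ and $t_k$ side by side, both directed clockwise. Take the angle to be $0$ on $U$ and on the part of $t_k$ facing it, and monotone on the rest of $t_k$. Join the two curves by a short band close to the half-plane $\theta=0$, twisted so that its edges have $2m$ positive crossings, and add the symmetric band. Call the resulting strongly invertible knot $K_{m,k}$.

\begin{prop}\label{p:family}
For $m\geq0$ and $k\geq1$,
\[
\bfP(K_{m,k})=a^{4m}+\frac{1-a^{4m}}{\delta}\,t_k,\qquad
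P^e(K_{m,k})=1-(1-a^{4m})(1-a^{2k})(1-\delta^{-1}).
\]
\end{prop}

\begin{proof}
The shadow of $K_{0,k}$ is an embedded arc, so $K_{0,k}=U$. Switching a crossing of the band lowers $m$ by one, and smoothing it cuts the band. Hence
\[
a^2\,\bfP(K_{m-1,k})-a^{-2}\,\bfP(K_{m,k})=z\,t_k .
\]
The first formula follows by induction, and the second from~\eqref{eq:spec}.
\end{proof}

In particular, for distinct positive integers $m$ and $m'$, the knots $K_{m,2m'}$ and $K_{m',2m}$ have the same $P^e$, while their polynomials $\bfP$ have degrees $2m'$ and $2m$.

\begin{proof}[Proof of Theorem~\ref{t:comparison}]
Take a transvergent diagram of $K$ in the plane $\theta\equiv0\pmod\pi$, with $c$ crossings on the axis. These crossings correspond to the points of $K$ in the open half-plane $\theta=\pi/2$. So the projection of $K/\tau$ to the annulus with coordinates $(r,\theta\bmod\pi)$ meets the ray $\theta=\pi/2$ in $c$ points.

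Apply to this annular diagram the procedure in the proof of Lemma~\ref{l:twoends}. Both ends of the arc now lie on the inner boundary, at different heights. Switching and smoothing crossings do not change the number of intersections with the ray. Each final diagram represents a link $t_{j_1}\cdots t_{j_s}U$ with all $j_i\geq0$. The quotient of $t_j$ winds $2j$ times around the annulus, so $2(j_1+\dots+j_s)\leq c$. This proves the inequality.

Form an equivariant connected sum $K\#K'$ by placing two shadows side by side and joining their adjacent ends, with matching angles. Applying Lemma~\ref{l:twoends} to each summand gives $\bfP(K\#K')=\bfP(K)\bfP(K')$.

Fix $s$. For $0\leq i\leq s$, let $K_i$ be a connected sum of $i$ copies of $K_{1,4}$ and $s-i$ copies of $K_{2,2}$. By Proposition~\ref{p:family} and~\eqref{eq:spec}, all the $K_i$ have the same $P^e$, while $\deg\bfP(K_i)=2s+2i$. By construction, $K_{m,k}$ meets the open half-plane $\theta=\pi/2$ in $2k$ points. So $K_i$ has a transvergent diagram with $8i+4(s-i)=2\deg\bfP(K_i)$ crossings on the axis.
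\end{proof}

\appendix

\section{Proof of Lemma~\ref{l:LG}}\label{app:proof}

In this appendix we realize chord diagrams as polynomials, by the method of divided differences of \cite{BGG73}. Relation~\eqref{eq:chordrel} will appear as an analogue of Monk's rule.

\medskip
\noindent\textbf{Oriented matchings.}
An \emph{oriented matching} $\omega$ is a perfect matching of $\{1,\dots,2\ell\}$ in which each chord has a \emph{tail} and a \emph{head}. We regard a chord diagram as an oriented matching with each tail to the left of its head. Let $\calO_\omega$ be the quotient of $\bbZ[x]=\bbZ[x_1,\dots,x_{2\ell}]$ by the elements $x_i+x_j$, for $\{i,j\}$ a chord of $\omega$. It is the polynomial ring in the variables of the tails.

An \emph{inversion} of $\omega$ is a pair $k<l$ such that $l$ is a tail and one of the following holds:
\begin{enumerate}
\item[(1)] $k$ is a head;
\item[(2)] $k$ is a tail whose head lies to the right of the head of $l$.
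\end{enumerate}
Its \emph{weight} is $x_k-x_l$, a nonzero element of $\calO_\omega$. Let the \emph{length} $|\omega|$ be the number of inversions, and let $\epsilon_\omega$ be the product of their weights.

To \emph{undo} an inversion is to apply the transposition $(k\,l)$ to $\omega$. Different inversions give different results. Undoing an inversion lowers the length. For type (2) this is the usual fact about permutations. For type (1), the number of inversions of type (1) drops by $l-k$, while the number of type (2) changes by at most $l-k-1$.

The transposition $\sigma_i=(i\ i{+}1)$ changes the length by $\pm1$. If it increases the length, the inversions of $\sigma_i\omega$ are the images of those of $\omega$ and one more. The extra inversion has weight $x_i-x_{i+1}$, and undoing it gives $\omega$.

A chord diagram $D$ has one inversion for each noncrossing pair of chords, so $|D|=\binom\ell2-\cro(D)$. Undoing it replaces the pair by the crossing pair on the same four points, and yields again a chord diagram. If the two chords are $\{i,j\}$ and $\{k,l\}$, with $i,j,k,l$ in cyclic order, the weight is $x_j+x_l$.

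\medskip
\noindent\textbf{The classes $S_\omega$.}
With $\deg x_i=1$ and $\deg c_i=i$, put
\[
\calH=\bbZ[x][c_1,\dots,c_\ell]\Big/\Bigl(\prod_i(1+x_i\zeta)=c(\zeta)c(-\zeta)\Bigr).
\]
This is the tensor product of $\bbZ[x]$ and $\bbZ[c]$ over the symmetric polynomials. So the symmetric group and the operators $\partial_i=(x_i-x_{i+1})^{-1}(1-\sigma_i)$ act on it. We evaluate $f\in\calH$ at $\omega$, obtaining $f(\omega)\in\calO_\omega$, by sending $c(\zeta)$ to the product of the $1+x_i\zeta$ over the tails $i$. Then
\begin{equation}\label{eq:dd}
(\partial_if)(\nu)=\frac{f(\nu)-\sigma_i\bigl(f(\sigma_i\nu)\bigr)}{x_i-x_{i+1}} .
\end{equation}

\begin{lem}\label{l:classes}
For each $\omega$ there is an element $S_\omega\in\calH$ of degree $|\omega|$ such that, whenever $|\nu|\leq|\omega|+1$,
\[
S_\omega(\nu)=\begin{cases}
\epsilon_\omega&\text{if }\nu=\omega,\\
\epsilon_\nu/\beta&\text{if undoing an inversion of $\nu$ of weight $\beta$ gives $\omega$},\\
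0&\text{otherwise.}
\end{cases}
\]
The products of the $S_\omega$ with the monomials in the tail variables of $\omega$ form a basis of $\bbQ\otimes\calH$.
\end{lem}

\begin{proof}
The only oriented matching whose length is not increased by any $\sigma_i$ has heads $1,\dots,\ell$ and chords $\{k,2\ell+1-k\}$. For it we take
\[
\prod_{k\leq\ell}x_k^\ell\,c(-1/x_k)\prod_{\ell<k<l\leq2\ell}(x_k+x_{2\ell+1-l}).
\]
The first product vanishes at $\nu$ unless $1,\dots,\ell$ are heads. The second then vanishes unless each tail $k$ has its head in a position at least $2\ell+1-k$. So this element vanishes at all other matchings, and it has the required value at the given one.

For any other $\omega$, choose $i$ such that $\omega'=\sigma_i\omega$ is longer, and set $S_\omega=\partial_iS_{\omega'}$. The values at $\nu=\omega$ and $\nu=\omega'$ follow directly from~\eqref{eq:dd}. For any other $\nu$ with $|\nu|\leq|\omega|+1$ we have $S_{\omega'}(\nu)=0$. Moreover, undoing an inversion of $\nu$ of weight $\beta$ gives $\omega$ if and only if undoing an inversion of $\sigma_i\nu$ of weight $\sigma_i\beta$ gives $\omega'$. In that case $\sigma_i\nu$ is longer than $\nu$, so $\epsilon_{\sigma_i\nu}=(x_i-x_{i+1})\sigma_i\epsilon_\nu$, and~\eqref{eq:dd} gives $\epsilon_\nu/\beta$. Otherwise~\eqref{eq:dd} gives $0$.

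The products in the statement are linearly independent, as one sees by evaluating at a shortest $\omega$ that occurs in a relation. Put $[m]!=\prod_{i=1}^m\frac{1-s^i}{1-s}$. Counting the two types of inversions separately gives
\[
\sum_\omega s^{|\omega|}=\frac{[2\ell]!}{[\ell]!\,[\ell]!}\cdot[\ell]!.
\]
So the products span a space with Hilbert series $[2\ell]!/([\ell]!\,(1-s)^\ell)$. This is also the Hilbert series of $\calH$, which is free over $\bbZ[c]$ of graded rank $[2\ell]!$.
\end{proof}

Let $\xi\in\calH$ have degree one, with $\xi(\omega)=0$. Then $\xi S_\omega$ has degree $|\omega|+1$ and vanishes at all matchings of length at most $|\omega|$. So it is a rational linear combination of the $S_\nu$ with $|\nu|=|\omega|+1$. Evaluating at these $\nu$, we find
\begin{equation}\label{eq:monk}
\xi S_\omega=\sum_\nu\frac{\xi(\nu)}{\beta_\nu}\,S_\nu .
\end{equation}
The sum is over the $\nu$ of length $|\omega|+1$ from which $\omega$ arises by undoing an inversion, and $\beta_\nu$ is the weight of that inversion.

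For any $\nu\neq\omega$ there is such a $\xi$ with $\xi(\nu)\neq0$. Indeed, take $x_i+x_j$ for a chord of $\omega$ which is not a chord of $\nu$. If there is none, take $c_1$ minus the sum of the tail variables of $\omega$. Repeated use of~\eqref{eq:monk} therefore shows:
\begin{equation}\label{eq:support}
\text{if $S_\omega(\nu)\neq0$, then $\omega$ is obtained from $\nu$ by successively undoing inversions.}
\end{equation}

\medskip
\noindent\textbf{Restriction to chord diagrams.}
Let $\calW_\ell$ be the image of $\calH$ in $\prod_D\calO_D$, the product being over chord diagrams. By~\eqref{eq:support}, $S_\omega$ maps to zero unless $\omega$ is a chord diagram. So every element of $\calW_\ell$ is uniquely of the form $\sum_Df_DS_D$, with $f_D$ a rational polynomial in the tail variables of $D$. Each $\epsilon_D$ is a product of primitive linear forms. Evaluating at $D$ and using Gauss's lemma shows, by induction on $|D|$, that $f_D$ has integer coefficients. The same triangularity gives the following characterization.
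\begin{itemize}
\item[$(*)$] $S_D$ is the only element of $\calW_\ell$ of degree $|D|$ which has value $\epsilon_D$ at $D$ and vanishes at all other diagrams with at least $\cro(D)$ crossings.
\end{itemize}

Apply~\eqref{eq:monk} to $\xi=x_i+x_j$, where $e=\{i,j\}$ is a chord of $D$. Only the diagrams $D^\pm_{e,f}$ can contribute. Let $f=\{k,l\}$, with $i,k,j,l$ in cyclic order. At $D^-_{e,f}$ the weight is $x_i+x_j$, and at $D^+_{e,f}$ it is $x_k+x_l=-(x_i+x_j)$. Hence, in $\calW_\ell$,
\begin{equation}\label{eq:monkD}
(x_i+x_j)S_D=\sum_{f\text{ crossing }e}\bigl(S_{D^-_{e,f}}-S_{D^+_{e,f}}\bigr).
\end{equation}
By induction on the number of crossings, these relations reduce any $\bbZ[x]$-linear combination of the $S_D$ to the unique form above. So they present $\calW_\ell$ as a $\bbZ[x]$-module, and
\[
\calW_\ell/(x_1,\dots,x_{2\ell})=F_\ell .
\]

\begin{proof}[Proof of Lemma~\ref{l:LG}]
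The point $1$ is a tail of every chord diagram, so $x_1^\ell c(-1/x_1)=0$ in $\calW_\ell$. Thus $c_\ell=0$ in $F_\ell$, and we get a surjection of graded rings $A_\ell\to F_\ell$. Sending the crossingless diagrams to $1$ and the others to $0$ respects~\eqref{eq:chordrel}. This maps the part of $F_\ell$ of degree $\binom\ell2$ onto $\bbZ$. So the surjection is injective in the top degree, and (i) holds. Every nonzero homogeneous ideal of $A_\ell$ meets the top degree, so the surjection is an isomorphism.

(ii) The substitutions $x_i\mapsto x_{i+1}$, with indices modulo $2\ell$, and $x_i\mapsto-x_{2\ell+1-i}$ induce automorphisms of $\prod_D\calO_D$ which rotate and reflect the diagrams. They send $c(\zeta)$ to $c(\zeta)(1-x_1\zeta)/(1+x_1\zeta)$ and to $c(\zeta)$, respectively. Hence they preserve $\calW_\ell$ and induce the identity on $F_\ell$. By the cyclic description of the weights, they permute the $\epsilon_D$. By $(*)$, they permute the $S_D$ in the same way.

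(iii) By the presentation~\eqref{eq:monkD}, there is a $\bbZ[x]$-linear map $\mu\colon\calW_\ell\otimes\calW_{\ell'}\to\calW_{\ell+\ell'}$ with $\mu(S_D\otimes S_{D'})=S_{DD'}$. Let $c(\zeta)$ act on the source as $c(\zeta)\otimes c(\zeta)$. We must show that $\mu$ commutes with each $c_k$.

Fix a diagram $E$ with $\ell+\ell'$ chords. Let $\tilde c\in\bbZ[x]$ be a lift of $c_k(E)$, and let $g$ be the product of the $x_i+x_j$ over all pairs $i<j$ which are not chords of $E$. Then $g(c_k-\tilde c)$ vanishes at every chord diagram, so it annihilates the source of $\mu$. Hence $g\,\mu(c_kf)=g\,\tilde c\,\mu(f)$ for all $f$. Since $g(E)\neq0$, the elements $\mu(c_kf)$ and $c_k\mu(f)$ agree at $E$, as required.

(iv) For an interval $I$ of integers, let $\kappa_D(I)$ be the number of chords of $D$ with exactly one end in $I$. Undoing an inversion does not decrease any of these numbers. By~\eqref{eq:support}, $S_D(D')\neq0$ therefore implies $\kappa_{D'}\leq\kappa_D$. We claim that
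\begin{equation}\label{eq:cuts}
\kappa_{D'}\leq\kappa_D\ \text{ and }\ D'\neq D\quad\Longrightarrow\quad\cro(D')<\cro(D).
\end{equation}
To see this, put
\[
B(D,D')=\sum_{\{i<j\}\in D}\Bigl(\kappa_{D'}([i,j])+\kappa_{D'}([i,j))+\kappa_{D'}((i,j])+\kappa_{D'}((i,j))\Bigr).
\]
A chord of $D$ and a chord of $D'$ contribute $4$ if they cross, $2$ if they share at least one end, and $0$ otherwise. So $B$ is symmetric, and $B(D,D)=8\cro(D)+2\ell$. If $\kappa_{D'}\leq\kappa_D$, then
\[
B(D',D')\leq B(D',D)=B(D,D')\leq B(D,D).
\]
If equality holds, then $\kappa_{D'}$ and $\kappa_D$ agree on the four intervals attached to each chord $\{i,j\}$ of $D$. But $\kappa([i,j))+\kappa((i,j])-\kappa([i,j])-\kappa((i,j))$ equals $2$ if $\{i,j\}$ is a chord, and $0$ otherwise. So $D'=D$, which proves~\eqref{eq:cuts}.

Now let $e=\{i,j\}$ cross all the other chords of $D$. Restricting to the diagrams that contain $e$, and setting $x_i=x_j=0$, defines a ring homomorphism $\calW_\ell\to\calW_{\ell-1}$ which induces $\varpi$. The image of $S_D$ has degree $|D|=|D\setminus e|$ and has value $\epsilon_{D\setminus e}$ at $D\setminus e$. If it is nonzero at $D'$, then $\kappa_{D'\cup e}\leq\kappa_D$, and hence $\kappa_{D'}\leq\kappa_{D\setminus e}$. By~\eqref{eq:cuts} and $(*)$, the image is $S_{D\setminus e}$.
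\end{proof}

\section{\texorpdfstring{$\bfP$}{P} polynomials of some strongly invertible knots}\label{app:table}

Let $V_k$ be the knot whose shadow is an arc with one clockwise curl, along which the angle increases by an amount between $k\pi$ and $(k+1)\pi$. Then $V_0=U$, and~\eqref{eq:wall} gives
\[
\bfP(V_{2j+1})=a^4\,\bfP(V_{2j})-a^2z,\qquad\bfP(V_{2j})=a^{-4}\,\bfP(V_{2j-1})+a^{-2}z\,t_j .
\]
As a check on conventions, the last column below names the entry of the table in \cite[Appendix~B]{CL26} which equals the specialization~\eqref{eq:spec}.

\medskip
\begin{center}
\begin{tabular}{lll}
\toprule
Knot & $\bfP$ & Entry in \cite{CL26}\\
\midrule
$V_1$ & $a^4-a^2z$ & $3_1$\\
$V_2$ & $1+a^{-2}z(t_1-1)$ & $4_1^R$\\
$V_3$ & $a^4+a^2z(t_1-2)$ & $5_2^L$\\
$K_{1,1}$ & $a^4-a^2z\,t_1$ & $5_2^R$\\
$V_4$ & $1+a^{-2}z(t_1+t_2-2)$ & $6_1^L$\\
$V_5$ & $a^4+a^2z(t_1+t_2-3)$ & $7_2^L$\\
\bottomrule
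\end{tabular}
\end{center}

\end{document}
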